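\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\Er}{\mathcal E}
\newcommand{\va}{\boldsymbol\alpha}
\newcommand{\vb}{\mathbf b}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sg}{\operatorname{sc}}

\title{Polynomial bounds for the order of a phase-type distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many phases a phase-type distribution needs. To a rational Laplace transform of degree $d$ we attach an index $\nu$, the least degree for which an explicit piecewise polynomial, built from its poles and residues, is non-negative. We prove that the distribution is of phase type exactly when $\nu$ is finite, and that its order $n$ then satisfies $\nu\le Cn^3\log 2n$ and $n\le16d\nu^2$. This determines the order up to a fixed power, with no restriction on the poles, and yields a representation whose size is polynomial in the minimal one. For real poles, the triangular order lies between $\nu$ and $8d\nu$, so cycles in the Markov chain give at most a polynomial saving. Such a saving does occur: for certain densities of degree three, the order is the square root of the triangular order, up to logarithms.

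\medskip\noindent
\textit{Keywords:} Erlang mixture; Laplace transform; minimal positive realization; phase-type distribution; triangular order
\end{abstract}

\section{Introduction}

Many models in queueing, reliability and risk theory become tractable once their non-negative random variables are given a phase-type distribution, the law of the absorption time of a finite Markov chain. Leaving aside an atom at $0$, such a law has density
\begin{equation}\label{ph}
f(x)=\va\e^{xA}\vb,\qquad \vb=-A\mathbf 1',\quad x\ge0,
\end{equation}
where $\va$ is a probability vector and $A$ is the matrix of rates among the transient states, or phases. A density has many representations, and the cost of computing with one grows with its size. The least possible number of phases is the \emph{order} $n(f)$. The least number with $A$ triangular, so that no phase can be revisited, is the \emph{triangular order} $n_\triangle(f)$. The Laplace transform
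\[
\hat f(\lambda):=\int_0^\infty \e^{-\lambda x}f(x)\dd x
\]
is rational. Its poles will be called the poles of $f$, and their number $d$, with multiplicity, is the \emph{degree}.

O'Cinneide \cite{oc90} proved that a density with rational transform is of phase type if and only if it is positive on $(0,\infty)$ and has a unique pole of maximal real part. It then has a triangular representation if and only if all its poles are real \cite{oc91}. The order, however, is unbounded already for $d=3$. How to read it from $\hat f$ is a long-standing question \cite{oc99,cm}, known in systems theory as the minimal positive realization problem \cite{bf}.

Several lower bounds for $n=n(f)$ are available besides $n\ge d$. The squared coefficient of variation is at least $1/n$ \cite{as}, the poles lie in a sector depending on $n$ \cite{dd,oc91}, and $f(x)/x^{n-1}$ is non-increasing \cite{yao}. In the other direction, representations are constructed in \cite{maier,mc,ht}. As far as we know, none of these constructions has been shown to have a size controlled by $n$. The triangular order is studied in \cite{oc93}, and can be computed by solving non-linear equations \cite{hz08,hz09}. In \cite{lyz}, the equality $n=d$ is tested by non-convex optimization. The exact minimal positive realization problem has recently been shown to be computationally hard \cite{liu}, which makes it natural to look for an approximate answer valid for all densities.

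Our starting point is the work of Sang\"uesa \cite{sa}, who combines gamma-type operators with the expansion, based on \cite{maier}, of a phase-type density as a mixture of Erlang densities with a common rate. Here we fix the \emph{shape} of the Erlang densities and mix over the rate. When the poles are real, the mixing function is a spline, possibly signed. This is classical for sums of exponential variables, and related rate mixtures are used in \cite{bp} to minimize variance. We extend the spline to arbitrary poles and let $\nu(f)$ be the least degree that makes it non-negative. Our main result is that
\begin{equation}\label{main}
\nu(f)\le Cn(f)^3\log 2n(f)\qquad\mbox{and}\qquad n(f)\le16d\,\nu(f)^2 .
\end{equation}
Throughout, $C$ denotes an absolute constant which may change from line to line. Since $d\le\nu(f)$ by definition, each of $n(f)$ and $\nu(f)$ is bounded by a fixed polynomial in the other.

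The index $\nu$ is defined in Section~\ref{s2}. Sections~\ref{s3} and~\ref{s4} prove the second and the first inequality in (\ref{main}), respectively. In Section~\ref{s5}, we deduce that $n_\triangle\le Cdn^3\log2n$ when the poles are real, and give densities with a single real pole for which $n_\triangle=n^{2-o(1)}$. Section~\ref{s6} deals with the question on the least common rate with which \cite{sa} ends.

\section{The inversion procedure}\label{s2}

A \emph{Metzler matrix} is a real square matrix with non-negative off-diagonal entries. A \emph{realization with $k$ phases} of a function $u$ is an expression $u(x)=\va\e^{xA}\vb$, where $A$ is any $k\times k$ Metzler matrix and $\va,\vb$ are any non-negative vectors. Under sums and convolutions, the numbers of phases add. They are unchanged by a change of time scale or by multiplication by $c\e^{\rho x}$, $c>0$. All these operations preserve triangularity.

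\begin{lemma}\label{norm}
A density with a (triangular) realization with $k$ phases has a (triangular) representation \textup{(\ref{ph})} with at most $k$ phases, whose diagonal entries are among those of the given matrix.
\end{lemma}

\begin{proof}
The argument is standard. Delete the phases lying on no path from the support of $\va$ to that of $\vb$. For the remaining ones,
\begin{equation}\label{trim}
f(x+2)\ge(\va\e^{A})_i(\e^{xA})_{ij}(\e^{A}\vb)_j,
\end{equation}
and the outer factors are positive. Hence $\mathbf r:=\int_0^\infty\e^{xA}\vb\dd x$ is finite and strictly positive, with $A\mathbf r=-\vb$ and $\va\mathbf r=1$. Now conjugate by $\operatorname{diag}(\mathbf r)$.
\end{proof}

Let $u$ be an exponential polynomial. For $G\subset\mathbb C$, let $u_G$ be the sum of its terms with exponents in $G$. For $g$ entire, $\langle u,g\rangle$ denotes the sum of the residues of $\hat u(\lambda)g(\lambda)$. Thus, if $q$ is a polynomial and $D=\mathrm d/\mathrm dx$,
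\begin{equation}\label{pair}
\langle u,q(\lambda)\e^{x\lambda}\rangle=q(D)u(x).
\end{equation}
We also write $\Er_{\lambda,k}(x):=x^k\e^{\lambda x}/k!$.

From now on, $f$ is a density with rational transform of degree $d$. Fix integers $N\ge d$ and $1\le m\le N$. Nearby poles may have large residues which almost cancel, so we group them. Link two poles $\lambda,\lambda'$ in the open upper half-plane if
\[
|\lambda-\lambda'|\le\frac{\max(\im\lambda,\im\lambda')}{16dm},
\]
and call the resulting connected components \emph{clusters}. In a cluster $G$, let $\lambda_G=a+\mathrm i\omega$ be the pole with the largest imaginary part (the rightmost one in case of a tie). Put
\[
r_G:=\frac{\omega}{8m},\qquad \sigma_G:=a-m\omega,\qquad \tau_G:=a+\frac\omega m,\qquad
B_G:=r_G\max_{|\lambda-\lambda_G|=r_G}|\hat f_G(\lambda)|.
\]
If $G$ consists of one simple pole, $B_G$ is just the modulus of its residue. For $\lambda\in G$ and any pole $\lambda'\notin G$ of $f$, the definition gives
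\begin{equation}\label{sep}
|\lambda-\lambda_G|\le \frac{r_G}2,\qquad |\lambda-\lambda'|>\frac{\omega}{32dm}.
\end{equation}
For real $s$, define
\begin{equation}\label{spline}
\begin{split}
S_{m,N}(s):={}&\sum_{\text{real poles }a>s}\langle f_{\{a\}},(\lambda-s)^N\rangle
+2\re\sum_{G:\,s<\sigma_G}\langle f_G,(\lambda-s)^N\rangle\\
&-6\sum_{G:\,\sigma_G<s<\tau_G}B_G(\tau_G-s)^N .
\end{split}
\end{equation}
This is a piecewise polynomial of degree at most $N$ with at most $d$ breakpoints, at which its values will be ignored. Our index is
\[
\nu(f):=\min\{N\ge d:\ S_{m,N}\ge0\text{ for some }m\in\{1,\dots,N\}\},
\]
with $\min\emptyset=\infty$. Whether a given $N$ belongs to this set is decided by the signs of finitely many explicit polynomials on explicit intervals.

The function (\ref{spline}) inverts the gamma-type operator
\[
\mathcal G_NS(x):=\frac{x^{N+1}}{N!}\int_{-\infty}^\infty\e^{sx}S(s)\dd s,\qquad x>0,
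\]
up to one remainder for each cluster.

\begin{proposition}\label{inv}
Let $M_G:=B_G(\tau_G-\sigma_G)^{N+1}$ and $v_G(x):=\langle f_G,(\lambda-\sigma_G)^{N+1}\e^{x\lambda}\rangle$. Then
\[
f=\mathcal G_NS_{m,N}+\sum_GR_G,\qquad R_G:=\Er_{\sigma_G,N}*\bigl(6M_G\Er_{\tau_G,0}+2\re v_G\bigr).
\]
\end{proposition}

\begin{proof}
For real $\sigma$ and complex $\lambda$, Taylor's formula for $\e^{(\lambda-\sigma)x}$ with integral remainder can be written as
\begin{equation}\label{taylor}
\e^{x\lambda}=\frac{x^{N+1}}{N!}\int_{-\infty}^\sigma\e^{sx}(\lambda-s)^N\dd s+(\lambda-\sigma)^{N+1}(\Er_{\sigma,N}*\Er_{\lambda,0})(x).
\end{equation}
For a real pole $a$, take $\sigma=a$ and apply $\langle f_{\{a\}},\cdot\rangle$. The remainder disappears because $N\ge d$. For a cluster, take $\sigma=\sigma_G$ and apply $\langle f_G,\cdot\rangle$. The remainder becomes $\Er_{\sigma_G,N}*v_G$. Lastly, take $\lambda=\tau_G$ and compare (\ref{taylor}) for $\sigma=\sigma_G$ and $\sigma=\tau_G$. This shows that $\mathcal G_N$ maps the term of $G$ in the second line of (\ref{spline}) to $-6M_G\Er_{\sigma_G,N}*\Er_{\tau_G,0}$. Adding these identities gives the result.
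\end{proof}

The index detects the near failure of either condition in O'Cinneide's theorem.

\begin{example}\label{ex}
For $0<\varepsilon\le1/2$, let $f_\varepsilon$ be the density proportional to
\[
\bigl((x-1)^2+\varepsilon\bigr)\e^{-x}.
\]
With $t=-1-s>0$, $S_{m,N}(s)$ is a positive multiple of
\[
t^{N-2}\bigl((1+\varepsilon)t^2-2Nt+N(N-1)\bigr).
\]
Hence $\nu(f_\varepsilon)=1+\lceil1/\varepsilon\rceil$.

Next, let $f$ be proportional to $\e^{-x}(3+\e^{-\delta x}\cos x)$, $0<\delta\le1/3$. There is one cluster, with $\tau_G=-1-\delta+1/m$. If $m<1/\delta$, then $S_{m,N}<0$ on $(-1,\tau_G)$. Otherwise $S_{m,N}\ge0$, because $\tau_G\le-1$ and $|\lambda_G-s|\le\tau_G-s$ for $s<\sigma_G$. Hence $\nu(f)=\lceil1/\delta\rceil$.
\end{example}

\section{Upper bounds for the order}\label{s3}

We realize each term in Proposition~\ref{inv} separately. For the remainders we use cycles of phases, the usual device for complex poles \cite{oc91,mc}.

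\begin{lemma}\label{block}
If $G$ has $k$ poles, with multiplicity, then $R_G$ has a realization with $N+2+8mk$ phases.
\end{lemma}

\begin{proof}
Drop the subscript $G$ from $r,\sigma,\tau,M$ and $v$, and list the poles as $\lambda_1,\dots,\lambda_k$. Put $y_0:=0$ and
\[
y_j:=(3r)^{j-1}\Er_{\lambda_1,0}*\dots*\Er_{\lambda_j,0},
\]
so that $y_j'=\lambda_jy_j+3ry_{j-1}$. These convolutions are the divided differences of $\lambda\mapsto\e^{x\lambda}$. Newton's interpolation formula therefore gives
\[
v=\sum_{j=1}^kc_jy_j,\qquad c_j=(3r)^{1-j}\Bigl\langle f_G,(\lambda-\sigma)^{N+1}\prod_{l<j}(\lambda-\lambda_l)\Bigr\rangle .
\]
On the circle $|\lambda-\lambda_G|=r$, we have $|\lambda-\lambda_l|\le3r/2$ and $|\lambda-\sigma|\le\omega\sqrt{m^2+1}+r\le\tau-\sigma$. Integrating over this circle, we get $|c_j|\le2^{1-j}M$.

Let $p=8m$ and $\zeta=\e^{2\pi\mathrm i/p}$. Write $\lambda_j=a_j+q_j\zeta$ with $a_j$ real and $q_j>0$. Then
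\[
a_j+q_j=\re\lambda_j+\im\lambda_j\tan(\pi/p)\le a+r/2+4r<\tau-3r .
\]
The functions $F_{j,l}(x):=\e^{\tau x}+\re(\zeta^ly_j(x))$, with $l$ taken modulo $p$, are non-negative at $0$. For $1\le j\le k$, they satisfy
\[
F_{j,l}'=a_jF_{j,l}+q_jF_{j,l+1}+3rF_{j-1,l}+(\tau-a_j-q_j-3r)\e^{\tau x}.
\]
Together with $\e^{\tau x}=F_{0,l}$, they solve a linear system with a Metzler matrix of size $pk+1$. Each of their non-negative combinations thus has a realization of that size.

Now write each $2c_j$ as a non-negative combination of $\pm1,\pm\mathrm i$, which are powers of $\zeta$. The total weight needed is at most $2\sqrt2\sum_j|c_j|\le6M$. Hence $6M\e^{\tau x}+2\re v$ is one of the above combinations. The convolution with $\Er_{\sigma,N}$ adds $N+1$ phases.
\end{proof}

For the main term we need a standard fact: inserting a knot does not increase the number of sign changes in the B-spline coefficients of a spline (\cite{db}, Chapter XI; zero coefficients are disregarded). When all knots have multiplicity $N+1$, these coefficients are the Bernstein coefficients of the polynomial pieces, that is, their coordinates in the bases
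\[
\binom Nk\frac{(s-a)^k(b-s)^{N-k}}{(b-a)^N},\qquad 0\le k\le N .
\]
For a fixed polynomial of degree at most $N$, let $\sg(a,b)$ be the number of sign changes in its Bernstein coefficients on $[a,b]$. In particular,
\begin{equation}\label{sub}
\sg(a,t)+\sg(t,b)\le\sg(a,b),\qquad a<t<b .
\end{equation}

\begin{lemma}\label{cut}
If a polynomial $P$ of degree at most $N$ is non-negative on $[a,b]$, then $[a,b]$ can be cut into at most $\sg(a,b)+1$ intervals, on each of which its Bernstein coefficients are non-negative.
\end{lemma}

\begin{proof}
Assume that $P\ne0$. On a subinterval, the coefficients are non-negative exactly when they have no sign change. Write $P=(s-a)^kP_1$ with $P_1(a)>0$. On a short interval $[a,t']$, the Bernstein coefficients of $P_1$ in degree $N-k$ are close to $P_1(a)$, so $\sg(a,t')=0$. Let $t>a$ be the supremum of the $t'\le b$ with this property. By continuity, $\sg(a,t)=0$.

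If $t<b$, then (\ref{sub}) gives $\sg(t',b)\le\sg(a,b)-1$ for $t<t'<b$. Sign changes cannot appear in a limit, so $\sg(t,b)\le\sg(a,b)-1$. The result follows by induction.
\end{proof}

\begin{theorem}\label{upper}
If $S_{m,N}\ge0$, then $f$ is of phase type and $n(f)\le16dN^2$. If, in addition, all poles are real, then $n_\triangle(f)\le8dN$.
\end{theorem}

\begin{proof}
Let $s_1<\dots<s_J$, $J\le d$, be the breakpoints of $S=S_{m,N}$. Then $S$ vanishes on $(s_J,\infty)$ and is a non-negative polynomial on $(-\infty,s_1)$. Choose $s_0<s_1$ so that this polynomial has non-negative coefficients in powers of $s_0-s$. If it is not zero, any $s_0$ below the real parts of its roots will do. The operator $\mathcal G_N$ maps $S\mathbf 1_{(-\infty,s_0)}$ to a non-negative combination of $\Er_{s_0,0},\dots,\Er_{s_0,N}$, which is realized by $N+1$ phases in series.

Let $Z$ be the sum of the numbers $\sg(s_{j-1},s_j)$ for the $J$ remaining pieces. By Lemma~\ref{cut}, $[s_0,s_J]$ can be cut into at most $J+Z$ intervals on which $S$ has non-negative Bernstein coefficients. For such an interval $[a,b]$, a change of variable gives
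\[
\frac{x^{N+1}}{N!}\int_a^b\e^{sx}\binom Nk(s-a)^k(b-s)^{N-k}\dd s=(b-a)^{N+1}(\Er_{a,N-k}*\Er_{b,k})(x).
\]
Any sum $\sum_kc_k\Er_{a,N-k}*\Er_{b,k}$ with $c_k\ge0$ has a triangular realization with $2(N+1)$ phases. Indeed, take two series of $N+1$ phases with unit rates and with diagonal entries $a$ and $b$, respectively, and join their $(N-k+1)$th phases at rate $c_k$. Hence $\mathcal G_NS$ has a triangular realization with at most
\begin{equation}\label{count}
(N+1)(1+2J+2Z)
\end{equation}
phases. Since $Z\le dN$, this is at most $10dN^2$. By Lemma~\ref{block}, the remainders need at most $d(N+2)/2+4md\le6dN^2$ more. Proposition~\ref{inv} and Lemma~\ref{norm} give the first assertion.

If all poles are real, there are no remainders. On $(s_0,\infty)$, $S$ then lies in the span of the $d$ truncated powers $(a-s)_+^{N-i}$, where $a$ is a pole and $i\ge0$ is less than its multiplicity. Consider the knot sequence formed by $s_0$, repeated $N+1$ times, and the poles, with multiplicity. Its $d$ B-splines of degree $N$ lie in this span and are independent, so they form a basis of it. The coefficients of $S$ in this basis have at most $d-1$ sign changes. Knot insertion gives $Z\le d-1$, and (\ref{count}) is at most $8dN$.
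\end{proof}

\section{Lower bounds for the order}\label{s4}

We must now show that any representation with $n$ phases forces (\ref{spline}) to be non-negative in a degree polynomial in $n$. Its rates may be of arbitrarily different sizes, and its eigenvalues need not be poles of $f$.

Two known results will be used. Let $k\ge2$, and let $Q$ be a Metzler matrix of size at most $k$ whose eigenvalues have non-positive real parts. The theorem of Dmitriev and Dynkin \cite{dd} (see also \cite{oc91}), applied to the irreducible blocks of $Q$, states that each eigenvalue $z$ satisfies
\begin{equation}\label{sector}
\re z\le-|z|\sin(\pi/k)\le-2|z|/k .
\end{equation}
Yao's theorem \cite{yao}, conjectured in \cite{oc99}, states that $f(x)/x^{k-1}$ is non-increasing if $n(f)\le k$. By Lemma~\ref{norm}, it applies to the non-zero entries of $\e^{-\eta x}\e^{xQ}$, $\eta>0$. Letting $\eta\to0$, we get the entrywise inequality
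\begin{equation}\label{steep}
(kI-xQ)\e^{xQ}\ge0,\qquad x>0 .
\end{equation}

Let $n\ge2$. We call a non-negative exponential polynomial $h$ \emph{$n$-regular} if:
\begin{itemize}
\item[(a)] it has degree at most $2n$ and its poles satisfy $\re z\le-2|z|/n$;
\item[(b)] $(\beta-D)^jh(x)\ge0$ whenever $j\ge1$, $x>0$ and $\beta x\ge2nj$;
\item[(c)] $h(y)\le\e^{n-1}h(x)$ for $0\le y\le x$.
\end{itemize}
These conditions are invariant under changes of time scale.

\begin{lemma}\label{dec}
If $f$ has order $n\ge2$, then $f=u_1+\dots+u_n$, where $u_k(x)=\e^{\rho_kx}h_k(x)$, $\rho_k$ is real and $h_k$ is $n$-regular. The poles of all the $u_k$ lie in a set $\Lambda$ of at most $n^2$ points, symmetric about the real axis.
\end{lemma}

\begin{proof}
Take any realization $(\va,A,\vb)$ with at most $n$ phases. After extracting a factor $\e^{\rho x}$, we can assume that the largest real part of an eigenvalue of $A$ is $0$. By the Perron--Frobenius theorem, some irreducible diagonal block of $A$ is diagonally similar to the generator of an irreducible Markov chain. Choose a state $v$ of this chain with stationary probability $\pi_v\ge1/n$. Its return probability is $p(x):=(\e^{xA})_{vv}$. We claim that
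\begin{equation}\label{ret}
\e^{1-n}\le p(x)\le1 .
\end{equation}
This bound goes back to Bloomfield \cite{bl}; here is a short proof. If the chain has one state, then $p=1$. Otherwise, let $q$ be the rate of leaving $v$ and $T$ the duration of an excursion from $v$. Then $q\E T=1/\pi_v-1\le n-1$, and
\[
p'(x)=-qp(x)+q\E[p(x-T);T\le x].
\]
The function $\ell(x):=\exp(-q\E\min(T,x))$ is decreasing, so it satisfies this relation with $\le$ in place of equality. Also $\ell(0)=p(0)$. Iterating the corresponding Volterra inequality, whose kernel is positive, gives $p\ge\ell$, and (\ref{ret}) follows.

Let $(\va^\circ,A^\circ,\vb^\circ)$ be obtained by deleting $v$, and put
\[
h(x):=\va\e^{xA}\vb-\va^\circ\e^{xA^\circ}\vb^\circ .
\]
This is the total weight of the paths which visit $v$. By monotonicity of the Perron root, (\ref{sector}) applies to $A^\circ$ as well as to $A$, which gives (a).

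Recording whether $v$ has been visited yields a realization of $h$ whose matrix $Q$ is block triangular, with diagonal blocks $A^\circ$ and $A$. By (\ref{steep}), $(\beta I-Q)\e^{xQ/j}\ge0$ if $\beta x\ge2nj$. Taking the $j$th power gives (b).

Splitting each path at its first and last visits to $v$, we get
\[
h(x)=\int_{[0,x]}p(x-y)\,\mu(\mathrm dy),
\]
where $\mu$ is the convolution of the non-negative measures describing the initial and final parts of the path. By (\ref{ret}), $\e^{1-n}\mu[0,x]\le h(x)\le\mu[0,x]$, which gives (c).

Repeat the construction with $(\va^\circ,A^\circ,\vb^\circ)$ until no phase remains. For $\Lambda$, take the eigenvalues of the successive principal submatrices of the original matrix.
\end{proof}

The transform of a regular function is controlled by a single value of the function.

\begin{lemma}\label{res}
Let $h$ be $n$-regular, let $x_0\ge1$, and let $\delta(z)$ be the distance from $z$ to the poles of $h$. Then
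\[
|\hat h(z)|\le\e^nh(x_0)\Bigl(1+\frac{4n+2|z|}{\delta(z)}\Bigr)^{2n}.
\]
\end{lemma}

\begin{proof}
By (b) with $j=1$, $h(x)\le x^{2n}h(x_0)$ for $x\ge x_0$. Together with (c), this gives $|\hat h(z)|\le\hat h(2n)\le\e^nh(x_0)$ for $\re z\ge2n$.

Let $z_l$ be the poles, with multiplicity, and let $z^*:=4n-\bar z$. The function $\hat h(z)\prod_l(z-z_l)/(z-z_l^*)$ is analytic for $\re z\le2n$, vanishes at infinity and has the same modulus as $\hat h$ on the line $\re z=2n$. It is therefore bounded by $\e^nh(x_0)$ in that half-plane. It remains to note that $|z-z_l^*|=|z^*-z_l|\le|z-z_l|+4n+2|z|$.
\end{proof}

Next, we approximate a power by a function whose pairing with every regular function is positive.

\begin{lemma}\label{test}
Let $K\ge2n$ be an integer, and put
\begin{equation}\label{par}
\kappa:=10^{-3},\qquad N:=Kn^2/\kappa^2,\qquad\beta:=2nK,\qquad x_0:=1+3\kappa/n .
\end{equation}
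There is an entire function $g$ such that:
\begin{itemize}
\item[\textup{(i)}] $\langle h,g\rangle\ge\e^{-K/100}h(x_0)$ for every $n$-regular $h$;
\item[\textup{(ii)}] $|g(z)-(1+z/N)^N|\le C\e^{-K/2}$ if $|z|\le2\beta$ and $\re z\le1$;
\item[\textup{(iii)}] $|g(z)|\le C\e^{-|z|/n}$ if $|z|\ge nK$ and $\re z\le2-2|z|/n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\xi:=1-z/\beta$, $a:=\beta/(N+\beta)$, $b:=\beta x_0$ and $c_0:=(1+\beta/N)^N\e^{-b}$. Then
\[
(1+z/N)^N=c_0\e^{x_0z}\Phi(\xi),\qquad\Phi(\xi):=(1-a\xi)^N\e^{b\xi}=\sum_{j\ge0}p_j\frac{\xi^j}{j!}.
\]
We have $b-\beta=6\kappa K$ and $\beta^2/N=4\kappa^2K$. With $t:=b-Na$, it follows that
\[
\e^{-7\kappa K}\le c_0\le1,\qquad t\ge6\kappa K,\qquad t+aK\le7\kappa K,\qquad4abK\le t^2 .
\]
The equation $(1-a\xi)\Phi'=(t-ab\xi)\Phi$ gives $p_0=1$, $p_1=t$ and
\[
p_{j+1}=(t+aj)p_j-abj\,p_{j-1}.
\]
By induction, $t/2\le p_{j+1}/p_j\le t+aj$ for $j\le K$. Thus $0<p_j\le(7\kappa K)^j$ for $j\le K$. Define
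\[
g(z):=c_0\e^{x_0z}\sum_{j=0}^K\frac{p_j}{j!}\Bigl(1-\frac z\beta\Bigr)^j .
\]
By (\ref{pair}) and (b), every term contributes a non-negative amount to $\langle h,g\rangle$. The term $j=0$ gives (i).

Since $|1-y|\le\exp(-\re y+|y|^2/2)$ for complex $y$, on the circle $|\xi|=9$ we have
\[
|\Phi(\xi)|\le\exp(9t+81Na^2/2)\le\e^{K/10}.
\]
In (ii), $|\xi|\le3$, so Cauchy's estimates bound the omitted tail by $\e^{K/10}3^{-K}\le\e^{-K/2}$. This proves (ii). In (iii), $\re z<0$ and $K|\xi|\le3|z|/(2n)$, so
\[
|g(z)|\le\exp(\re z+7\kappa K|\xi|)\le\exp(2-|z|/n).\qedhere
\]
\end{proof}

The three lemmas lead to the main estimate of the paper.

\begin{theorem}\label{lower}
Every phase-type density $f$ of order $n$ satisfies $\nu(f)\le Cn^3\log2n$.
\end{theorem}

\begin{proof}
If $n=1$, then $\nu(f)=1$. Let $n\ge2$ and $m=2n$, and use the notation of Lemma~\ref{dec} and (\ref{par}), with $K$ to be chosen at the end. Note that $N\ge10^6n^3$ and $d\le n$. Fix a real $s\notin\Lambda$ which is not a breakpoint. It suffices to prove that $S_{m,N}(s)\ge0$.

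\smallskip
\emph{Step 1: contours.} Around each $\mu\in\Lambda$, draw the closed disc of radius $|\mu-s|/N^3$. Call the connected components of the union \emph{cells}. There are at most $n^2$ discs, and the radii of two which meet have ratio at most $(N^3+1)/(N^3-1)$. Hence $|\lambda-s|$ varies by a factor of at most $2$ on a cell $V$. Summing circumferences and using the triangle inequality, we obtain
\begin{align}
\operatorname{diam}V,\ \operatorname{length}(\partial V)&\le|\lambda-s|/N^2,&&\lambda\in V,\label{small}\\
\operatorname{dist}(\lambda,\Lambda)&\ge|\lambda-s|/(2N^3),&&\lambda\in\partial V.\label{away}
\end{align}

For $c>0$, consider the wedge $W_c:=\{\lambda:|\im\lambda|\le c(\re\lambda-s)/m\}$. Say that a pole of $f$ is \emph{counted} if it or its conjugate occurs in the first line of (\ref{spline}). By (\ref{sep}), counted poles lie in $W_2$. A cell is of \emph{type I} if it contains a counted pole or meets $W_{1/4}$. By (\ref{small}), such a cell lies in $W_3$.

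A cell is of \emph{type II} if it meets a cluster $G$ with $\sigma_G<s<\tau_G$. In that case, $|\lambda-s|\le3m\omega$ on $G$, so the diameter of the cell is less than $\omega/(32dm)$. By (\ref{sep}), it contains no pole of $f$ outside $G$ and lies within $3r_G/4$ of $\lambda_G$. On this cell, $\im\lambda>\omega/2$ and $\re\lambda-s\le2m\omega$, so it misses $W_{1/4}$. Thus neither it nor its conjugate is of type I. All other uncounted poles have real part less than $s$. Consequently, the poles of $f$ in cells of type I are exactly the counted ones.

Introduce the weight
\[
w(\lambda):=\re\lambda-s+|\im\lambda|/n .
\]
On $W_3$, we have $|\lambda-s|\le\re\lambda-s+3|\im\lambda|/(2m)\le w(\lambda)$. On a cell of type II meeting $G$, we have $w(\lambda)\ge\tau_G-s+\omega/m-3r_G\ge\tau_G-s$. In particular, $w>0$ on cells of either type. Moreover, for such a cluster $G$ and $|y-\lambda_G|=r_G$,
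\[
\hat f_G(y)=\sum_{V\cap G\ne\emptyset}\frac1{2\pi\mathrm i}\oint_{\partial V}\frac{\hat f(\lambda)}{y-\lambda}\dd\lambda,
\]
where $|y-\lambda|\ge r_G/4$. Substituting $\hat f=\sum_k\hat u_k$ here and in the first line of (\ref{spline}), we get $S_{m,N}(s)\ge\sum_kT_k$, with
\begin{equation}\label{tk}
T_k:=\re\sum_{V\text{ of type I}}\frac1{2\pi\mathrm i}\oint_{\partial V}\hat u_k(\lambda)(\lambda-s)^N\dd\lambda
-4\sum_{V\text{ of type II}}\oint_{\partial V}|\hat u_k|\,w^N\,|\mathrm d\lambda| .
\end{equation}
Both sums are restricted to cells containing a pole of $u_k$, since the integrals over the other cells vanish before absolute values are taken.

\smallskip
\emph{Step 2: normalization.} Fix $k$, write $u_k=\e^{\rho x}h$ and put $z:=\lambda-\rho$. If $\lambda_0=\rho+z_0$ is a pole of $u_k$ in a cell occurring in (\ref{tk}), then (a) gives
\begin{equation}\label{wb}
0<w(\lambda_0)\le\rho-s-|z_0|/n .
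\end{equation}
Hence $T_k=0$ if $\rho\le s$. Suppose that $\rho>s$. A change of time scale multiplies $s$, the poles, the cells and $w$ by a common factor, and preserves the sign of $T_k$. We can therefore assume that $\rho-s=N$. Then $(\lambda-s)^N=N^N(1+z/N)^N$, and (\ref{wb}) gives $|z_0|\le nN$. By (\ref{small}), each of the at most $2n$ cells in (\ref{tk}) has diameter and boundary length at most $1$.

Call a quantity \emph{negligible} if its modulus is at most $N^{Cn}\e^{-K/2}h(x_0)$. We will show that $N^{-N}T_k-\langle h,g\rangle$ is negligible, with $g$ as in Lemma~\ref{test}.

\smallskip
\emph{Step 3: poles near $\rho$.} Call a cell \emph{near} if it contains a pole of $u_k$ with $|z_0|\le\beta$. Since $\beta\le(N-\beta)/(8n)$, such a pole lies in $W_{1/4}$, so near cells are of type I. Write $h=h^{(1)}+h^{(2)}$, where $h^{(1)}$ collects the terms corresponding to poles in near cells.

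On the boundary of a near cell, $|z|\le2\beta$ and $\re z\le1$. Also $\delta(z)\ge N^{-2}/4$, by (\ref{away}). Lemma~\ref{res} gives $|\hat h(z)|\le N^{Cn}h(x_0)$ there. By Lemma~\ref{test}(ii), the contribution of the near cells to $N^{-N}T_k$ differs from $\langle h^{(1)},g\rangle$ by a negligible amount.

The poles of $h^{(2)}$ have modulus greater than $\beta$. Their distance from the poles of $h^{(1)}$ exceeds $N^{-2}/2$, because the discs around the latter have at least this radius. We can thus compute $\langle h^{(2)},g\rangle$ by integrating $\hat hg$ over the boundary of the union of the discs of radius $N^{-2}/4$ centered at the poles of $h^{(2)}$. On this contour, $\delta(z)\ge N^{-2}/4$ and Lemma~\ref{test}(iii) applies. Hence
\[
|\hat h(z)g(z)|\le N^{Cn}h(x_0)|z|^{2n}\e^{-|z|/n}\le N^{Cn}h(x_0)(nK)^{2n}\e^{-K},
\]
since $y^{2n}\e^{-y/n}$ decreases for $y\ge2n^2$ and $|z|\ge nK\ge2n^2$. So $\langle h^{(2)},g\rangle$ is negligible.

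\smallskip
\emph{Step 4: the remaining cells.} Every other cell in (\ref{tk}) contains a pole with $|z_0|>\beta$. By (\ref{wb}), $w\le N-2K$ at this pole, and so $w\le N-K$ on the cell. On its boundary, $|z|\le nN+1$, and (\ref{away}) gives $\delta(z)\ge w/(4N^3)$ because $w\le2|\lambda-s|$. Lemma~\ref{res} then yields
\[
|\hat h(z)|\Bigl(\frac wN\Bigr)^N\le N^{Cn}h(x_0)\Bigl(\frac wN\Bigr)^{N-2n}\le N^{Cn}h(x_0)\e^{-K/2}.
\]
As $|\lambda-s|\le w$ on cells of type I, the contribution of such a cell is negligible, whatever its type.

By Steps 3 and 4 and Lemma~\ref{test}(i),
\[
N^{-N}T_k\ge h(x_0)\bigl(\e^{-K/100}-N^{Cn}\e^{-K/2}\bigr),
\]
where $C$ does not depend on $K$. Since $N=10^6Kn^2$, the right-hand side is non-negative for $K=\lceil C_1n\log n\rceil$, with $C_1$ a large absolute constant. For this choice, $S_{2n,N}\ge0$ and $N\le Cn^3\log n$.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give the result announced in the Introduction.

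\begin{corollary}\label{cor}
A density $f$ with rational transform of degree $d$ is of phase type if and only if $\nu(f)<\infty$, and in that case \textup{(\ref{main})} holds. The construction in Section~\textup{\ref{s3}} with $N=\nu(f)$, which uses only $\hat f$, gives a representation with at most $Cd\,n(f)^6\log^22n(f)$ phases.
\end{corollary}

A non-zero, non-negative exponential polynomial becomes a density after multiplication by a suitable $c\e^{-\rho x}$. The corollary therefore also covers minimal positive realizations of continuous-time systems with one input and one output.

\section{Application to distributions with real poles}\label{s5}

When all poles are real, $S_{m,N}$ does not depend on $m$ and $f=\mathcal G_NS_{m,N}$. The condition $S_{m,N}\ge0$ then says that $f$ is a mixture, over the rate, of Erlang densities of shape $N+2$. For fixed degree, the least such shape gives the triangular order up to a constant factor.

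\begin{theorem}\label{real}
Let $f$ be a phase-type density of degree $d$ with only real poles. Then
\[
\nu(f)\le n_\triangle(f)\le8d\,\nu(f)\qquad\text{and}\qquad n_\triangle(f)\le Cd\,n(f)^3\log2n(f).
\]
\end{theorem}

\begin{proof}
The upper bounds follow from Theorems~\ref{upper} and~\ref{lower}. For the lower bound, let $N=n_\triangle(f)\ge d$. Summing over paths, $f$ is a non-negative combination of convolutions $\Er_{a_1,0}*\dots*\Er_{a_k,0}$, with $a_j$ real and $k\le N$. The first sum in (\ref{spline}) is linear in $f$. For such a convolution, it equals the divided difference of $\lambda\mapsto(\lambda-s)_+^N$ at $a_1,\dots,a_k$. This is non-negative, because the $(k-1)$th derivative of that function is continuous and non-negative.
\end{proof}

One might expect cycles to be of little use for a density with real poles, since all the complex poles they create must cancel. The next result shows otherwise. Its first assertion concerns a family whose triangular order was already studied in \cite{hz09}; the main point is the last inequality.

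\begin{theorem}\label{gap}
The densities $f_\varepsilon$, $0<\varepsilon\le1/2$, of Example~\textup{\ref{ex}} satisfy
\[
\varepsilon^{-1}\le n_\triangle(f_\varepsilon)\le C\varepsilon^{-1},\qquad
\varepsilon^{-1/2}\le n(f_\varepsilon)\le C\varepsilon^{-1/2}\log^{3/2}(1/\varepsilon).
\]
\end{theorem}

\begin{proof}
The bounds for $n_\triangle$ follow from Example~\ref{ex} and Theorem~\ref{real}. At $x=1+\sqrt\varepsilon$, we have $xf_\varepsilon'(x)/f_\varepsilon(x)=\varepsilon^{-1/2}-\varepsilon^{1/2}$. By Yao's theorem, this is at most $n(f_\varepsilon)-1$, which gives the lower bound for the order.

For the upper bound, we use a sequence of cycles in which the second harmonic of each cancels the first harmonic of the next. Let $p$ be a large integer, $\phi:=2\pi/p$, $\zeta:=\e^{\mathrm i\phi}$ and $L:=\lceil\log_2p\rceil$. Define $\gamma_0:=0$ and
\[
q_j:=p(2\cos\phi)^j,\qquad\gamma_{j+1}:=\gamma_j+2q_j(1-\cos\phi),\qquad\mu_j:=q_j(\zeta-1)-\gamma_j .
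\]
Since $\zeta^2=2\zeta\cos\phi-1$,
\begin{equation}\label{harm}
q_j(\zeta^2-1)-\gamma_j=\mu_{j+1}.
\end{equation}
Let $\Pi$ be a Poisson process of unit rate. By (\ref{harm}), for $0\le j<L$,
\begin{align*}
U_j(x)&:=4^{-j}\e^{-\gamma_jx}\,\E\bigl[(1-\cos(\phi\Pi(q_jx)))^2\bigr]\\
&\phantom{:}=4^{-j}\bigl(\tfrac32\e^{-\gamma_jx}-2\re\e^{\mu_jx}+\tfrac12\re\e^{\mu_{j+1}x}\bigr).
\end{align*}
We close the sequence with
\[
U_L(x):=2\cdot4^{-L}\e^{-\gamma_Lx}\,\E\bigl[1-\cos(\phi\Pi(q_Lx))\bigr]=2\cdot4^{-L}(\e^{-\gamma_Lx}-\re\e^{\mu_Lx}).
\]
Each $U_j$ is realized by a cycle of $p$ phases, namely the values of $\Pi$ modulo $p$. Let $\Gamma$ take the values $\gamma_0,\dots,\gamma_L$, with $\mathbb P(\Gamma\ge\gamma_j)=4^{-j}$. The oscillating terms telescope, and
\begin{equation}\label{p1}
\sum_{j=0}^LU_j(x)=2\E\e^{-\Gamma x}-2\re\e^{\mu_0x}.
\end{equation}

Two more functions remove the remaining exponentials. The first is
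\begin{equation}\label{p2}
2\E\bigl[1-\Gamma x+\tfrac12\Gamma^2x^2-\e^{-\Gamma x}\bigr]=2\E\bigl[\Gamma^3(\Er_{0,2}*\Er_{-\Gamma,0})(x)\bigr],
\end{equation}
which has a realization with $4L$ phases. For the second, put
\[
P(j):=\phi^2(j-p)^2-2+2\cos(j\phi)\ge0,
\]
so that
\begin{equation}\label{p3}
\E P(\Pi(px))=4\pi^2(x-1)^2+p\phi^2x-2+2\re\e^{\mu_0x}.
\end{equation}
We have $P(p)=0$. The central second differences of $P$, given by $\Delta_l=2\phi^2-4(1-\cos\phi)\cos(l\phi)$, are non-negative and have period $p$. With $t:=p/(p+\lambda)$, the transform of (\ref{p3}), multiplied by $p$, is
\[
\sum_{j\ge0}P(j)t^{j+1}=\sum_{j<p}P(j)t^{j+1}+t^{p}\Bigl(\frac t{1-t}\Bigr)^2\Bigl(P(p+1)+\sum_{l\ge1}\Delta_lt^l\Bigr).
\]
Each factor $t$ or $t/(1-t)=p/\lambda$ corresponds to one phase. The finite sum corresponds to $p$ phases in series, and the last series to a cycle of $p$ phases. So (\ref{p3}) has a realization with $O(p)$ phases.

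Adding (\ref{p1}), (\ref{p2}) and (\ref{p3}), we see that
\begin{equation}\label{quad}
4\pi^2(x-1)^2+(p\phi^2-2\E\Gamma)x+(\E\Gamma^2)x^2
\end{equation}
has a realization with $O(p\log p)$ phases. Summing a geometric series, and using $\gamma_j\le2^jp\phi^2$, we find
\begin{align*}
2\E\Gamma&=2p(1-\cos\phi)\frac{1-2^{-L}\cos^L\phi}{2-\cos\phi}=p\phi^2+O(p^{-2}),\\
\E\Gamma^2&\le(L+1)p^2\phi^4=O(p^{-2}\log p).
\end{align*}
After a change of scale, (\ref{quad}) is therefore a positive multiple of $1-2y+(1+\varepsilon_p)y^2$, with $\varepsilon_p\le Cp^{-2}\log p$.

Choose $p\le C(\varepsilon^{-1}\log(1/\varepsilon))^{1/2}$ such that $\varepsilon_p\le\varepsilon$. Add $(\varepsilon-\varepsilon_p)y^2$, at the cost of three phases, and put $y=x/(1+\varepsilon)$. The result is a positive multiple of $(x-1)^2+\varepsilon$. Multiplication by $\e^{-x}$ and Lemma~\ref{norm} finish the proof.
\end{proof}

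\begin{remark}
By Theorem~\ref{gap}, the exponent $3$ in Theorems~\ref{lower} and~\ref{real} cannot be replaced by a number smaller than $2$, even for $d=3$. We have not determined the best exponent, nor whether the logarithm in Theorem~\ref{gap} is needed.
\end{remark}

\section{Mixtures of Erlang distributions with a common rate}\label{s6}

A phase-type density $f$ is a mixture of Erlang densities with common rate $c>0$ exactly when
\begin{equation}\label{cj}
c_j:=(c+D)^jf(0)\ge0,\qquad j=0,1,\dots .
\end{equation}
The error bounds in \cite{sa} are proportional to $c^2$. Remark 5.1 there asks, in connection with Conjecture 6 of \cite{oc99}, how the least such $c$ is related to the least value of $\|A\|:=\max_{i,j}|A_{ij}|$ over the representations (\ref{ph}). For completeness, we note that this is settled by keeping track of the rate in Maier's argument \cite{maier}. That argument rests on Soittola's theorem \cite{so}: a non-negative sequence whose generating function is rational, with a unique pole of least modulus, has the form $\va P^j\vb$ with $\va$, $P$ and $\vb$ non-negative.

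\begin{proposition}
For a phase-type density, the least $c$ satisfying \textup{(\ref{cj})} equals the infimum of $\|A\|$ over all representations. This infimum need not be attained, and it may increase if only representations of minimal order are allowed.
\end{proposition}

\begin{proof}
If $c\ge\|A\|$, then $c_j=\va(A+cI)^j\vb\ge0$. Conversely, let $c$ satisfy (\ref{cj}) and let $c'>c$. Since $c_j=\langle f,(\lambda+c)^j\rangle$, Pringsheim's theorem gives a real pole $\rho$ with $|\lambda+c|\le\rho+c$ for every pole $\lambda$. Hence $|\lambda+c'|<\rho+c'$ for $\lambda\ne\rho$. The numbers $(c'+D)^jf(0)$ are non-negative by the binomial formula, so Soittola's theorem gives $f(x)=\va\e^{x(P-c'I)}\vb$ with $P\ge0$. By Lemma~\ref{norm}, $f$ has a representation with diagonal entries at least $-c'$, and therefore with $\|A\|\le c'$.

Let $f$ be proportional to $\e^{-2x}(2\e^x+\re\exp(x\e^{\mathrm i}))$. For $c=2$, $c_j$ is a positive multiple of $2+\cos j$. Suppose that some representation has $\|A\|\le2$, and delete phases as in Lemma~\ref{norm}. By (\ref{trim}), the non-negative matrix $A+2I$ has spectral radius $1$. It also has the eigenvalue $\e^{\mathrm i}$, which is not a root of unity. This contradicts the Perron--Frobenius theorem, so the infimum is $2$ and is not attained.

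Finally, the density proportional to $2\e^{-x}+\e^{-4x}+\e^{-5x}$ has order $3$ and satisfies (\ref{cj}) with $c=3$. Each of its representations with three phases has trace $-10$, and hence $\|A\|\ge10/3$.
\end{proof}

\end{document}
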